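\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\al}{\omega_1}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\seb}{\subseteq}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\tup}[1]{\langle#1\rangle}
\newcommand{\OGA}{\mathrm{OGA}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\TPFA}{\mathrm{TPFA}}
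\newcommand{\PID}{\mathrm{PID}}
\newcommand{\MRP}{\mathrm{MRP}}
\newcommand{\BA}{\mathrm{BA}}
\DeclareMathOperator{\hht}{ht}
\DeclareMathOperator{\dom}{dom}

\title{OGA and the Aronszajn basis theorem without minimal real types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a model of Martin's Axiom, the Open Graph Axiom, the P-ideal Dichotomy and the Mapping Reflection Principle in which the Aronszajn lines have a two-element basis, but no uncountable set of reals is minimal. In this model every basis for the uncountable linear orders has at least $2^{\aleph_1}$ elements. Thus these principles together imply neither Baumgartner's Axiom nor the five-element basis theorem. This strengthens Notaro's solution of a problem of Farah.
\end{abstract}
\maketitle

\section{Introduction and main results}

Recall that a \emph{basis} for a class of uncountable linear orders is a subclass such that every order in the class contains a copy of a member of the subclass. An uncountable order is \emph{minimal} if it embeds into all of its uncountable suborders. Under the Proper Forcing Axiom ($\PFA$) the uncountable linear orders have a five-element basis. This theorem has two parts. Baumgartner's Axiom ($\BA$) \cite{Ba}, which says that all $\aleph_1$-dense sets of reals are isomorphic, makes every set of reals of size $\aleph_1$ minimal. Moore's solution of Shelah's conjecture \cite{Mo06} gives a two-element basis for the Aronszajn lines. Krueger and Moore \cite{KM} have shown that the bounded form of $\PFA$ suffices for both.

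Many applications of $\PFA$ factor through a few principles: $\MA$, the Open Graph Axiom ($\OGA$), the P-ideal Dichotomy ($\PID$) and the Mapping Reflection Principle ($\MRP$). It is natural to ask whether the basis theorem does. The classical obstructions to minimality are the entangled sets of Abraham and Shelah \cite{AS81}. These are ruled out by $\OGA$, which also implies that any two uncountable sets of reals have isomorphic uncountable subsets \cite{To89}. Still, some entangledness survives $\OGA$. Mart\'inez-Ranero and Polymeris \cite{MP} obtained a model of $\OGA$ with a $2$-entangled Suslin line. Farah \cite{Fa} proved that $\OGA$ does not imply $\BA$, and asked whether $\MA+\OGA$ does. Notaro \cite{No} answered this negatively, by preserving one nonstationarily $2$-entangled sequence of reals along a c.c.c.\ iteration.

We show that the separable part of the basis theorem can fail completely while all four principles and the Aronszajn part hold.

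\begin{theorem*}
If there is a supercompact cardinal, then some proper forcing extension satisfies the following.
\begin{enumerate}[{\rm(1)}]
\item $\MA$, $\OGA$, $\PID$ and $\MRP$ hold, and $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$.
\item Any two normal Aronszajn trees are club isomorphic, and there is a Countryman line which, together with its reverse, is a basis for the Aronszajn lines.
\item Given $\aleph_1$ many uncountable sets of reals, every uncountable $A\seb\R$ has an uncountable subset into which none of them embeds. This subset can be taken to be the range of a nonstationarily $2$-entangled sequence.
\end{enumerate}
In particular, no uncountable set of reals is minimal, and every basis for the uncountable linear orders has size at least $2^{\aleph_1}$.
\end{theorem*}

The model satisfies a fragment of $\PFA$, which we call $\TPFA$ and which implies (1) and (2). The argument has five steps.

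\begin{itemize}
\item \emph{Step 1:} We express non-embeddability through \emph{thin} subsets of the plane, and construct such sets from CH. (Section~\ref{sec:thin})
\item \emph{Step 2:} We define $\TPFA$ as the forcing axiom for proper posets that preserve all thin sets, and give criteria for this preservation. (Section~\ref{sec:pres})
\item \emph{Step 3:} We show that a version of the $\OGA$ forcing of \cite{MP} preserves thin sets. It follows that $\TPFA$ implies (1). (Section~\ref{sec:oga})
\item \emph{Step 4:} We reorganize the proof of Moore's theorem so that it uses only $\MA$, $\MRP$ and posets that add no monotone sets. It follows that $\TPFA$ implies (2). (Section~\ref{sec:cat})
\item \emph{Step 5:} We prove that Neeman's iteration with side conditions preserves thin sets when its iterands do, and use it to build the model. (Sections~\ref{sec:iteration} and~\ref{sec:model})
\end{itemize}

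\section{Preliminaries}

For a countable elementary submodel $N$ of some $H(\chi)$ we write $\delta_N=N\cap\al$.

\subsection{Monotone sets}
Two points $(x,y)$ and $(x',y')$ of the plane are \emph{opposed} if $(x-x')(y-y')<0$. This is an open relation. A subset of the plane is \emph{increasing} if it has no opposed points, \emph{decreasing} if its image under $(x,y)\mapsto(x,-y)$ is increasing, and \emph{monotone} if it is one of the two. The closure of a monotone set is monotone, and only countably many of its vertical sections have more than one point.

Following \cite{No}, an injective sequence of reals $\tup{e_\xi:\xi<\al}$ is \emph{nonstationarily $2$-entangled} if $\{\xi:e_\xi\in\dom f\}$ is nonstationary whenever $f$ is a monotone partial injection of its range into itself without fixed points. We omit the requirement in \cite{No} that the range be $\aleph_1$-dense.

\subsection{Aronszajn trees and lines}
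A \emph{subtree} of an $\al$-tree is an uncountable downward closed subset. Fix a special Aronszajn tree $T\seb2^{<\al}$ which is closed under finite changes and \emph{coherent}, that is, any two of its nodes differ at only finitely many places of their common domain. Its lexicographic order $C$ is a Countryman line. The meet of incomparable nodes $s,t$ is denoted by $s\wedge t$.

We use the following reduction, which goes back to Abraham and Shelah \cite{AS85}. See \cite[Section~4]{Mo06} and the last section of \cite{To07}.

\begin{theorem}\label{thm:reduction}
Assume $\MA$ and that any two normal Aronszajn trees are club isomorphic. Suppose that for every subtree $U\seb T$ and every $K\seb T$ there is an uncountable antichain in $U$ whose meets are all in $K$ or all outside $K$. Then every Aronszajn line contains a copy of $C$ or of its reverse.
\end{theorem}

\subsection{The axioms OGA and MRP}
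$\OGA$ states that every open graph on a separable metric space is a countable union of independent sets or has an uncountable complete subgraph.

Let $X$ be uncountable. A set $\Sigma\seb[X]^\omega$ is \emph{open} if each $P\in\Sigma$ has a finite subset $a$ such that $P'\in\Sigma$ for every $P'\in[X]^\omega$ with $a\seb P'\seb P$. It is \emph{$N$-stationary} if it meets $\mathcal C\cap N$ for every club $\mathcal C\seb[X]^\omega$ in $N$. Suppose that $\Sigma(N)$ is open and $N$-stationary for each $N$ in a club of countable elementary submodels of some $H(\chi)$. Then $\MRP$ \cite{Mo05} provides a continuous $\in$-chain $\tup{N_\xi:\xi<\al}$ in this club such that, for each limit $\delta$, we have $N_\xi\cap X\in\Sigma(N_\delta)$ for all large enough $\xi<\delta$.

\section{Thin sets}\label{sec:thin}

\begin{definition}
Let $\bar e=\tup{e_\xi:\xi<\al}$ be an injective sequence of reals. For $K\seb\R^2$ let
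\[\pi_{\bar e}(K)=\{\xi<\al:\exists y\ (e_\xi,y)\in K\}.\]
A set $Z\seb\R^2$ is \emph{$\bar e$-thin} if $\pi_{\bar e}(K)$ is nonstationary for every monotone $K\seb Z$.
\end{definition}

\begin{lemma}\label{lem:CH}
Assume {\rm CH}. Let $\bar x^i$, for $i<\al$, be injective $\al$-sequences of reals, and let $A\seb\R$ be uncountable. There is an injective $\al$-sequence $\bar y$ in $A$ such that
\begin{enumerate}[{\rm(a)}]
\item $\{(x^i_\xi,y_\eta):\xi\le\eta\}$ is $\bar x^i$-thin for every $i$;
\item $\{(y_\xi,y_\eta):\xi<\eta\}$ is $\bar y$-thin.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a continuous $\in$-chain $\tup{M_\eta:\eta<\al}$ of countable elementary submodels of $H(\omega_2)$, with $A\in M_0$, whose union contains all reals and all $\bar x^i$. Choose $y_\eta\in A\cap M_{\eta+2}\setminus M_{\eta+1}$.

Let $K$ be closed and monotone, and fix $i$. For club many $\delta$ we have $K,\bar x^i\in M_\delta$ and $M_\delta\cap\al=\delta$. For such a $\delta$, the section of $K$ at any real outside $M_\delta$ has at most one point. As $x^i_\delta\in M_{\delta+1}\setminus M_\delta$, the section at $x^i_\delta$ is contained in $M_{\delta+1}$, so it has no $y_\eta$ with $\eta\ge\delta$. Likewise the section at $y_\delta$ is contained in $M_{\delta+2}$, so it has no $y_\eta$ with $\eta>\delta$.
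\end{proof}

\begin{lemma}\label{lem:noembed}
If {\rm(a)} holds, then the range of $\bar x^i$ does not embed into the range of $\bar y$. If {\rm(b)} holds, then $\bar y$ is nonstationarily $2$-entangled.
\end{lemma}

\begin{proof}
A monotone partial injection induces a partial injection $g$ on the indices. By the pressing down lemma, $\{\xi:g(\xi)<\xi\}$ is nonstationary. Thinness says that $\{\xi:g(\xi)\ge\xi\}$ is nonstationary in the first case, and that $\{\xi:g(\xi)>\xi\}$ is nonstationary in the second.
\end{proof}

\section{Preserving thin sets}\label{sec:pres}

\begin{definition}
A poset is \emph{thin-preserving} if it is proper and, for every $\bar e$ and every $\bar e$-thin set $Z$, it forces that $Z$ is $\bar e$-thin. The axiom $\TPFA$ states that any $\aleph_1$ dense subsets of a thin-preserving poset are met by a filter.
\end{definition}

By reflecting the plane, we only need to consider increasing subsets of $Z$ when we verify preservation.

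Say that $\P$ \emph{adds no monotone sets} if it forces that every increasing subset of the ground model plane is covered by countably many ground model increasing sets. A proper poset with this property is thin-preserving. A poset that adds no reals has the property, because the closure of an increasing set is coded by a real.

The next definition and lemma are a variation on the Y-properness of Chodounsk\'y and Zapletal and their theorem on anticliques \cite{CZ}.

\begin{definition}
A family $\cF$ of subsets of $\P$ is \emph{linked} if for all $B_0,B_1\in\cF$ some element of $B_0$ is compatible with some element of $B_1$. We call $\P$ \emph{linked-proper} if, for large $\chi$ and club many countable $M\prec H(\chi)$, each $p\in\P\cap M$ has an $(M,\P)$-generic extension $q$ with the following property. For every $r\le q$ there is a linked $\cF\in M$ which contains every $B\in M$ with $r\in B\seb\P$.
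\end{definition}

\begin{lemma}\label{lem:linked}
A linked-proper poset adds no monotone sets.
\end{lemma}

\begin{proof}
Let $\dot K\in M$ be a name for an increasing subset of the ground model plane, and let $q$ be as in the definition. Suppose that $r\le q$ forces $z\in\dot K$, and take $\cF\in M$ for $r$. Let $K_0$ be the set of points $z'$ such that $\{p:p\Vdash\dot K\cap O\ne\emptyset\}\in\cF$ for every rational open box $O\ni z'$. Then $z\in K_0\in M$. Since $\cF$ is linked and being opposed is an open relation, $K_0$ is increasing. So $q$ forces that $\dot K$ is covered by the increasing sets in $M$.
\end{proof}

Y-proper posets are linked-proper: if $F$ is the filter on the completion of $\P$ given by Y-properness, take $\cF=\{B:\sum B\in F\}$.

The following observation is a form of the explicit contradiction method of \cite{AS81}, which is also used in \cite{No}.

\begin{lemma}\label{lem:ccc}
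Under $\OGA$, c.c.c.\ posets add no monotone sets.
\end{lemma}

\begin{proof}
Let $\dot K$ name an increasing subset of the ground model plane, and let $Z$ be the set of $z$ for which some $p_z$ forces $z\in\dot K$. If $z$ and $z'$ are opposed, then $p_z$ and $p_{z'}$ are incompatible. So the open graph of opposed pairs on $Z$ has no uncountable complete subgraph. By $\OGA$, the set $Z$ is a countable union of increasing sets.
\end{proof}

\section{Forcing the Open Graph Axiom}\label{sec:oga}

Fix an open graph on a subspace $X$ of the Hilbert cube which is not a countable union of independent sets, and fix a countable base of $X$. Two tuples in $X^m$ are \emph{adjacent} if they are adjacent in each coordinate.

In this section a \emph{model} is a countable elementary submodel of $H=H(\mathfrak c^+)$ which contains the graph and the base. For a model $N$ let
\[N^+=\{g(\delta_N):g\in N\text{ is a function on }\al\}.\]
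This is a model which includes $N\cup\{\delta_N\}$, and $N^+\seb N'$ for every model $N'\ni N$. The use of successor models is taken from \cite{MP}. Similar gaps occur in the c.c.c.\ posets of \cite{Mo21,No}.

\begin{definition}
The poset $\P_X$ consists of the pairs $p=(\cN_p,f_p)$ such that:
\begin{enumerate}[{\rm(1)}]
\item $\cN_p$ is a finite $\in$-chain of models;
\item $f_p$ is a partial function from $\cN_p$ to $X$ whose range is a complete subgraph;
\item if $N\in\dom f_p$, then $f_p(N)$ lies in no independent set belonging to $N^+$, and $f_p(N)\in N'$ whenever $N\in N'\in\cN_p$.
\end{enumerate}
It is ordered by reverse inclusion in both coordinates.
\end{definition}

In the next lemma no assumption is made about which of the models $L_i$ contain $y$. The idea of quantifying over the second coordinate comes from \cite{No}.

\begin{lemma}\label{lem:opposed}
Let $N\seb L_0\seb\dots\seb L_{m-1}$ be models. Let $\bar x\in X^m$ be such that $x_j\in L_i$ for $j<i$, and $x_i$ lies in no independent set belonging to $L_i$. Let $z=(e,y)$, where $e$ belongs to every $L_i$ and $z$ lies in no increasing set belonging to $N$. Suppose that $W\in N$ and $(\bar x,z)\in W\seb X^m\times\R^2$. Then $W$ has two elements whose tuples are adjacent and whose points are opposed.
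\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$, then $W$ is not increasing, as required. Let $m>0$, write $\bar x=\bar u^\frown x$, and put
\[A=\{(x',y'):(\bar u,x',e,y')\in W\}.\]
Then $(x,y)\in A\in L_{m-1}$.

\emph{Case 1: there are $(x',y'),(x'',y'')\in A$ with $x',x''$ adjacent and $y'<y''$.} Choose basic neighborhoods $V'\ni x'$ and $V''\ni x''$ such that all points of $V'$ are adjacent to all points of $V''$, and a rational $c$ between $y'$ and $y''$. Let $W'$ consist of the triples $(\bar w,d,b)\in X^{m-1}\times\R^2$ such that $W$ meets both
\[\{\bar w\}\times V'\times\{d\}\times(-\infty,c)\quad\text{and}\quad\{\bar w\}\times V''\times\{d\}\times(c,\infty).\]
Then $(\bar u,z)\in W'\in N$. By induction, $W'$ has elements $(\bar w,d,b)$ and $(\bar w',d',b')$ with $\bar w,\bar w'$ adjacent and $d<d'$. Take an element of $W$ in the second set for $(\bar w,d)$, and one in the first set for $(\bar w',d')$. These two are as required.

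\emph{Case 2: otherwise.} The points of $\dom A$ with no neighbor in $\dom A$ form an independent set in $L_{m-1}$. Hence there is $(x',y')\in A$ with $x'$ adjacent to $x$, and the case assumption gives $y'=y$. Choose basic neighborhoods $V\ni x$ and $V'\ni x'$ with all points of $V$ adjacent to all points of $V'$. Let $W'$ consist of the pairs $(\bar w,v)$ such that $W$ meets both $\{\bar w\}\times V\times\{v\}$ and $\{\bar w\}\times V'\times\{v\}$. Again $(\bar u,z)\in W'\in N$. Apply the induction hypothesis, and lift one of the resulting elements to $W$ through $V$ and the other through $V'$.
\end{proof}

\begin{theorem}\label{thm:oga}
$\P_X$ is thin-preserving, and some condition forces that there is an uncountable complete subgraph.
\end{theorem}

\begin{proof}
A \emph{frame} is a pair $(r_0,\bar V)$, where $r_0\in\P_X$ and $\bar V=\tup{V_i:i<m}$ is a sequence of basic open sets such that, for $i\ne j$, all points of $V_i$ are adjacent to all points of $V_j$. A condition $r$ \emph{fits} the frame if it end-extends $r_0$ by at least one model, and the points on its new models, in their natural order, form a tuple $\bar x(r)\in\prod_iV_i$. Let $N(r)$ be its first new model. The definition of $\P_X$ gives the following.
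\begin{enumerate}
\item[$(*)$] If $r'$ and $r$ fit the same frame, $r'\in N(r)$, and $\bar x(r')$ is adjacent to $\bar x(r)$, then the union of $r'$ and $r$ is a condition.
\end{enumerate}

\emph{Properness.} Let $M\prec H(\chi)$ be countable and contain the relevant parameters, and put $N=M\cap H$. Any condition in $M$ can be extended by adding $N$. Suppose that $N\in\cN_r$ and $r\in D$, where $D\in M$ is dense and open. Choose a frame in $M$ which $r$ fits with $N(r)=N$, and let
\[W=\{\bar x(r'):r'\in D\text{ fits this frame}\}\in N.\]
Let $W_0$ be the set of tuples in $W$ adjacent to no tuple in $W$. Pick a real $e\in N^+\setminus N$. An increasing set meets the antidiagonal in at most one point, so $(e,-e)$ lies in no increasing set in $N$. Apply Lemma~\ref{lem:opposed} to $W_0\times\R^2$, taking for the $L_i$ the successors of the models that carry $\bar x(r)$. It shows that $\bar x(r)\notin W_0$.

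Since $W\cap N$ is dense in $W$ and adjacency is open, $\bar x(r)$ is adjacent to an element of $W\cap N$. By elementarity and $(*)$, the condition $r$ is compatible with an element of $D\cap M$. So every condition containing $N$ is $(M,\P_X)$-generic.

The independent sets in $N^+$ do not cover $X$, so some condition attaches a point to $N$. That point is outside $M$. Hence this condition forces that the generic complete subgraph is uncountable.

\emph{Preservation.} Let $Z$ be $\bar e$-thin, and let $\dot K$ name an increasing subset of $Z$. Fix a frame for the moment. Call a basic open set $O\seb X^m\times\R^2$ \emph{large} if for every $a\in H$ there are a condition $r$ fitting the frame and a point $z$ such that
\[a\in N(r),\qquad(\bar x(r),z)\in O,\qquad r\Vdash z\in\dot K.\]
For each $O$ which is not large, fix a counterexample $a_O$. Let $W$ be the set of elements of $X^m\times\R^2$ all of whose basic neighborhoods are large.

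No two elements of $W$ have adjacent tuples and opposed points. Otherwise, take neighborhoods $O',O$ of them on which this relation persists, a witness $r'$ for $O'$, and a witness $r$ for $O$ with $r'\in N(r)$. By $(*)$, their union forces that $\dot K$ has opposed points. We call $W$ and the $a_O$ the \emph{data} of the frame.

Let $G$ be generic. The models occurring in $G$ form an $\in$-chain with union $H$. In $V[G]$ there is therefore a club of $\delta$ such that:
\begin{enumerate}[(i)]
\item if $r_0\in G$ has only models $L$ with $\delta_L<\delta$, then for every frame $(r_0,\bar V)$ some model $N$ of $G$ with $\delta_N<\delta$ contains $\bar e$ and the data of this frame;
\item if $N$ is a model of $G$ with $\delta_N<\delta$ and $K_0\in N$ is increasing, then $\delta\notin\pi_{\bar e}(K_0\cap Z)$.
\end{enumerate}
Suppose that $\delta$ is in this club and $r\in G$ forces $z=(e_\delta,y)\in\dot K$. We may assume that $r$ has a model $L$ with $\delta_L\ge\delta$. Let $r_0$ be the restriction of $r$ to the models $L$ with $\delta_L<\delta$. Choose a frame $(r_0,\bar V)$ which $r$ fits, and take $N$ as in (i).

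Then $N\seb N(r)$, so $N(r)$ contains all the $a_O$. It follows that $(\bar x(r),z)\in W$. Moreover $e_\delta\in N(r)^+$, because $\delta\le\delta_{N(r)}$. By (ii), the point $z$ lies in no increasing set in $N$. This contradicts Lemma~\ref{lem:opposed}. So $\pi_{\bar e}(\dot K[G])$ misses a club.
\end{proof}

\begin{corollary}\label{cor:one}
$\TPFA$ implies $\OGA$, $\MA$, $\PID$, $\MRP$ and $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:oga} gives $\OGA$. By Lemma~\ref{lem:ccc}, all c.c.c.\ posets are then thin-preserving, which gives $\MA$. The posets needed for $\PID$ can be taken to be Y-proper \cite{CZ}. Those needed for $\MRP$ are proper and add no reals, and $\MRP$ implies the stated cardinal arithmetic \cite{Mo05}.
\end{proof}

\section{Forcing a basis for the Aronszajn lines}\label{sec:cat}

We now verify the remaining hypotheses of Theorem~\ref{thm:reduction} under $\TPFA$.

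\subsection{Club isomorphisms}

\begin{proposition}\label{prop:club}
$\TPFA$ implies that any two normal Aronszajn trees $S_0,S_1$ are club isomorphic.
\end{proposition}

\begin{proof}
The poset of Abraham and Shelah \cite{AS85} consists of the pairs $(c,f)$ such that $c$ is a finite set of countable limit ordinals, and $f$ is a finite level-preserving partial injection from $S_0\res c$ to $S_1\res c$ which contains $(s\res\gamma,f(s)\res\gamma)$ whenever $s\in\dom f$ and $\gamma\in c\cap\hht(s)$. A filter meeting suitable $\aleph_1$ dense sets yields a club isomorphism. We check that this poset is linked-proper.

Given a countable $M\prec H(\chi)$, we can add $\delta=\delta_M$ to any condition in $M$. Let $r=(c,f)$ with $\delta\in c$, and let $r_0$ be its part below $\delta$. The \emph{$\delta$-nodes} of $r$ are the nodes of height $\delta$ in the domain or range of $f$. Choose $\zeta<\delta$ above $c\cap\delta$ such that they have distinct restrictions to $\zeta$.

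Let $\cF\in M$ consist of the sets $B$ such that, for uncountably many $\delta'>\zeta$, some member of $B$ has $\delta'$ as a level, has part $r_0$ below $\delta'$, and has $\delta'$-nodes with distinct restrictions to $\zeta$. Every $B\in M$ containing $r$ belongs to $\cF$.

Let $B\in\cF$. In an Aronszajn tree, every uncountable family of pairwise disjoint finite sets has two members with no node of one comparable to a node of the other. By $\al\to(\al,\omega)^2$ it has infinitely many members which are pairwise related in this way. So there are witnesses $r_n\in B$, with levels $\delta_n$, such that for $n\neq k$ the $\delta_n$-nodes of $r_n$ are incomparable with the $\delta_k$-nodes of $r_k$.

Let $r'$ be any condition as in the definition of $\cF$ whose level $\delta'$ is above all levels of all the $r_n$. Each $\delta'$-node of $r'$ extends a $\delta_n$-node of $r_n$ for at most one $n$. Fix an $n$ for which this never happens. Take the union of $r_n$ and $r'$, and add the restrictions of the pairs of $r'$ of height $\delta'$ to the levels of $r_n$. By the choice of $\zeta$ and $n$, the result is a condition.

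Taking $r'$ from a second member of $\cF$ shows that $\cF$ is linked. Taking $\tup{r_n:n<\omega}\in M$ and $r'=r$ shows that conditions having the level $\delta$ are generic for $M$.
\end{proof}

\subsection{Accepted sets}
For the rest of the section assume $\MA$ and $\MRP$. Fix $K\seb T$ and a subtree $U\seb T$. Lemmas~\ref{lem:mrp} and~\ref{lem:key} are versions of the main lemmas of \cite{Mo06}, in the language of subtrees used in \cite{KLMV,VV}. We prove them in the form needed here.

Let $T^n$ be the tree of $n$-tuples of nodes of equal height. Two tuples $x,y\in T^n$ \emph{split in $K$} if, for each $i<n$, the nodes $x_i,y_i$ are incomparable and $x_i\wedge y_i\in K$. A subtree of $T^n$ is \emph{bad} if no two of its elements split in $K$. It is \emph{good} if it has no bad subtree. Thus, if all predecessors of uncountably many tuples lie in one good subtree, then two of these tuples split in $K$. Permuting, repeating or deleting coordinates sends good subtrees to good subtrees.

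If $U$ has a bad subtree, then an uncountable antichain in that subtree has all its meets outside $K$. So we assume that $U$ is good.

\begin{lemma}\label{lem:mrp}
There are a club $E$ of limit ordinals and a continuous increasing sequence $\tup{\cA_\delta:\delta<\al}$ of countable families of subtrees, closed under the operations above and containing $U$, with the following properties. For $\delta\in E$, call $x\in T^n_\delta$ \emph{accepted} if some good member of $\cA_\delta$ contains all its predecessors.
\begin{enumerate}[{\rm(1)}]
\item If $x$ is not accepted, then there is $\nu<\delta$ such that, for every $\gamma\in E\cap(\nu,\delta)$, the tuple $x\res\gamma$ lies in a bad member of $\cA_\gamma$.
\item If the set of $\gamma\in E\cap\delta$ for which $x\res\gamma$ is accepted is cofinal in $\delta$, then $x$ is accepted.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a map $h$ with $h(\delta)\in T^n_\delta$ for all $\delta$. Let $N\prec H(\chi)$ be countable with $T,K,U\in N$, and put $x=h(\delta_N)$. If a good subtree in $N$ contains all predecessors of $x$, let $\Sigma(N)=[H(\omega_2)]^\omega$. Otherwise let $\Sigma(N)$ consist of those $P$ for which $\gamma_P=\sup(P\cap\al)$ is below $\delta_N$ and $x\res\gamma_P$ lies in a bad subtree belonging to $P$. This set is open, as witnessed by the singleton of the bad subtree.

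To see that it is $N$-stationary, suppose that it misses $\mathcal C\cap N$ for a club $\mathcal C\in N$. Let $B\in N$ be the set of $y\in T^n$ for which there is no $P\in\mathcal C$ with $\gamma_P\le\hht(y)$ and $y\res\gamma_P$ in a bad subtree belonging to $P$. By elementarity $B$ contains all predecessors of $x$, so it is a subtree. It is good, because any bad subtree belongs to some $P\in\mathcal C$. This contradicts the case assumption.

Countably many maps $h$ cover all the trees $T^n$. Let $\tup{N^h_\xi:\xi<\al}$ be the sequences that $\MRP$ gives for them. Let $\cA_\delta$ consist of the subtrees belonging to some $N^h_\delta$, and let $E$ be a club of limit ordinals $\delta$ with $N^h_\delta\cap\al=\delta$ for all $h$. Then (1) holds.

A good subtree and a bad subtree have countable intersection. Shrink $E$ so that, for $\gamma\in E$, all such intersections of members of $\cA_\gamma$ have height below $\gamma$. Then no accepted tuple of height $\gamma$ lies in a bad member of $\cA_\gamma$, and (2) follows from (1).
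\end{proof}

Acceptance depends only on the range of a tuple, and it passes to subtuples. We therefore speak of accepted finite subsets of $T_\delta$, and we count the empty set as accepted. Singletons from $U$ are accepted.

\begin{lemma}\label{lem:key}
Let $S\seb E$ be stationary, let $x_\alpha$ be an accepted tuple of height $\alpha$ for each $\alpha\in S$, and let $B\seb T^m$ be a good subtree. Then $x_\alpha{}^\frown y$ is accepted for some $\alpha\in S$ and some $y\in B$ of height $\alpha$.
\end{lemma}

\begin{proof}
Suppose not. Replace each empty $x_\alpha$ by a node of $U$. By pressing down, we may assume that one good subtree $A$ contains the predecessors of all the $x_\alpha$. By coherence and pressing down, we may shrink $B$ so that its tuples have a fixed restriction to some level and their coordinates agree from that level on. Two incomparable elements of $B$ then split at the same height in all coordinates.

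Let $\Q$ be the poset of finite subsets of $B$ in which no two elements split in $K$. We show that $\Q$ is c.c.c. Then $\MA$ gives uncountably many pairwise compatible singletons, which contradicts that $B$ is good.

Consider an uncountable $\Delta$-system in $\Q$ whose members have $k$ elements outside the root. For $\alpha\in S$ choose a member $p_\alpha$ whose elements outside the root have height at least $\alpha$. Let $y^j_\alpha$, for $j<k$, be their restrictions to $\alpha$. No $x_\alpha{}^\frown y^j_\alpha$ is accepted. After shrinking $S$, a single $\nu$ witnesses Lemma~\ref{lem:mrp}(1) for all these tuples. For $\gamma\in E$ above $\nu$, pick $\alpha(\gamma)\in S$ above $\gamma$ and put
\[v_\gamma=\bigl(x_{\alpha(\gamma)}{}^\frown y^0_{\alpha(\gamma)}{}^\frown\cdots{}^\frown y^{k-1}_{\alpha(\gamma)}\bigr)\res\gamma.\]
Pressing down again, we find a stationary $\Gamma$, an ordinal $\zeta$, and bad subtrees $A_j$ such that for all $\gamma\in\Gamma$:
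\begin{itemize}
\item $(x_{\alpha(\gamma)}{}^\frown y^j_{\alpha(\gamma)})\res\gamma\in A_j$ for each $j<k$;
\item all coordinates of $v_\gamma$ agree on $[\zeta,\gamma)$;
\item $v_\gamma\res\zeta$ does not depend on $\gamma$.
\end{itemize}
Since $A$ is good, there are $\gamma<\gamma'$ in $\Gamma$ such that the $x$-parts of $v_\gamma$ and $v_{\gamma'}$ split in $K$. By the last two items, $v_\gamma$ and $v_{\gamma'}$ are incomparable in every coordinate. Since $A_j$ is bad, their $j$-th $y$-parts have a meet outside $K$.

Let $y$ be the $j$-th element of $p_{\alpha(\gamma)}$ outside the root, and $y'$ the $l$-th such element of $p_{\alpha(\gamma')}$. If $y\res\zeta=y'\res\zeta$, their meets are those of the $j$-th $y$-parts just considered. Otherwise they split below $\zeta$ in all coordinates, and their meets are those of $y$ and the $l$-th element of $p_{\alpha(\gamma)}$. In neither case do they split in $K$. So these two distinct conditions are compatible.
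\end{proof}

\subsection{Adding an uncountable accepted set}
The following poset corresponds to Moore's $\partial(K)$. It puts no requirement on meets, which is why it is linked-proper. The meets will be dealt with afterwards by $\MA$.

For finite $X\seb T$ let $X\res\delta=\{t\res\delta:t\in X,\ \hht(t)\ge\delta\}$.

\begin{definition}
The poset $\P_K$ consists of the pairs $p=(X_p,\cN_p)$ such that:
\begin{enumerate}[{\rm(1)}]
\item $X_p$ is a finite subset of $U$;
\item $\cN_p$ is a finite $\in$-chain of countable elementary submodels of $H(\omega_2)$ containing $T,K,U,E$ and $\tup{\cA_\delta:\delta<\al}$;
\item $X_p\res\delta_N$ is accepted for every $N\in\cN_p$.
\end{enumerate}
It is ordered by reverse inclusion in both coordinates.
\end{definition}

Let $N\in\cN_r$, and let $N=N_0\in\dots\in N_{k-1}$ be the models of $r$ from $N$ on. The \emph{shape} of $(r,N)$ is $\tup{(\delta_{N_i},X_r\res\delta_{N_i}):i<k}$. Its \emph{root} consists of $k$, the chain $\cN_r\cap N$, and the sets $X_r\res\delta_L$ for $L\in\cN_r\cap N$.

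Let $\Sigma$ be a set of sequences of length $k$ of pairs $(\alpha,x)$, with $\alpha\in E$ and $x\seb T_\alpha$ accepted. If $k=0$, call $\Sigma$ \emph{fat} when it is nonempty. If $k>0$, call it fat when for stationarily many $\alpha$ there is an $x$ such that the section $\{\sigma:(\alpha,x)^\frown\sigma\in\Sigma\}$ is fat.

\begin{lemma}\label{lem:fat}
Let $N\in\cN_r$ and $\Sigma\in N$.
\begin{enumerate}[{\rm(1)}]
\item If $\Sigma$ contains the shape of $(r,N)$, then $\Sigma$ is fat.
\item If $\Sigma$ is fat, then there is $\tup{(\alpha_i,x_i):i<k}\in\Sigma\cap N$ such that each $x_i\cup(X_r\res\alpha_i)$ is accepted.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The section of $\Sigma$ at the first entry of the shape is fat. This is trivial if $k=1$, and otherwise follows by induction, as the section belongs to $N_1$. So the set of $\alpha$ having a fat section belongs to $N$ and contains $\delta_N$. Hence it is stationary.

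(2) It suffices to choose the first entry in $N$ with a fat section, since we can then repeat the argument. Take in $N$ a stationary set $S$, above the heights of all nodes in $X_r\cap N$, and a sequence $\tup{x_\alpha:\alpha\in S}$ giving fat sections. Let $y$ enumerate $X_r\res\delta_N$. We need an $\alpha\in S\cap\delta_N$ such that $x_\alpha{}^\frown(y\res\alpha)$ is accepted, and we may assume that $y$ is nonempty.

A good subtree $B\in\cA_{\delta_N}\seb N$ contains all predecessors of $y$. If there is no such $\alpha$, then so does
\[B'=\{y'\in B:x_\alpha{}^\frown(y'\res\alpha)\text{ is not accepted for any }\alpha\in S\text{ with }\alpha\le\hht(y')\}.\]
As $B'\in N$, it is a good subtree. This contradicts Lemma~\ref{lem:key}.
\end{proof}

\begin{proposition}\label{prop:PK}
$\P_K$ is linked-proper.
\end{proposition}

\begin{proof}
Let $M\prec H(\chi)$ be countable and contain the relevant parameters, and put $N=M\cap H(\omega_2)$. We can add $N$ to any condition in $M$. Suppose that $N\in\cN_r$, and let $\rho\in M$ be the root of $(r,N)$.

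For $B\seb\P_K$ and $a\in H(\omega_2)$, let $\Sigma(B,a)$ be the set of shapes of pairs $(r',N')$ with root $\rho$, with $r'\in B$ and with $a\in N'$. Let $\cF\in M$ be the family of those $B$ for which every $\Sigma(B,a)$ is fat. If $r\in B\in M$, then $\Sigma(B,a)$ is fat for all $a\in N$ by Lemma~\ref{lem:fat}(1). So $B\in\cF$ by elementarity.

Let $B\in\cF$, and let $g\in H(\omega_2)$ choose a witnessing pair for each shape in $\Sigma(B,\emptyset)$. Suppose that $(r',N')$ has root $\rho$ and $g\in N'$. Apply Lemma~\ref{lem:fat}(2) to $(r',N')$ and $\dom g$. Let $r''\in B\cap N'$ be the condition chosen by $g$ for the resulting shape.

The union of $r''$ and $r'$ is a condition. Indeed, clause (3) holds for the common lower models because the roots agree. It holds for the other models of $r''$ by the choice of the shape. It holds for the models of $r'$ from $N'$ on because $X_{r''}\seb N'$.

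Taking $r'$ from a second member of $\cF$ shows that $\cF$ is linked. Taking $B,g\in M$ and $(r',N')=(r,N)$ shows that conditions containing $N$ are $(M,\P_K)$-generic.
\end{proof}

\begin{theorem}\label{thm:two}
$\TPFA$ implies that $C$ and its reverse form a basis for the Aronszajn lines.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:reduction}, Corollary~\ref{cor:one} and Proposition~\ref{prop:club}, it remains to find an uncountable antichain in the good subtree $U$ with all meets in $K$.

Take $M,N$ as in the last proof, and $t\in U$ of height $\delta_N$. The condition $(\{t\},\{N\})$ is generic for $M$, so it forces that uncountably many nodes are added. Apply $\TPFA$ below it. We obtain an uncountable $X\seb U$ and an unbounded $D\seb E$ such that $s\res\delta$ is accepted for every finite $s\seb X$ and every $\delta\in D$. By Lemma~\ref{lem:mrp}(2), we may assume that $D$ is closed. As $T$ is special, we may assume that $X$ is an antichain.

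By $\MA$, it suffices to show that the poset of finite subsets of $X$ with all meets in $K$ is c.c.c. Consider an uncountable $\Delta$-system in this poset. For $\delta\in D$ choose a member $s_\delta$ whose nodes outside the root have height at least $\delta$. Let $x_\delta$ enumerate, without repetitions, their restrictions to $\delta$.

On a stationary set, the predecessors of the $x_\delta$ lie in one good subtree, and for some $\zeta$ the tuple $x_\delta\res\zeta$ is constant and has distinct coordinates. So two of these tuples, $x_\delta$ and $x_{\delta'}$, split in $K$. Let $u\in s_\delta$ and $v\in s_{\delta'}$ lie outside the root. If they extend coordinates with the same index, then $u\wedge v\in K$ by this choice. Otherwise $u\wedge v$ has height below $\zeta$ and is a meet of two elements of $s_\delta$. Thus $s_\delta\cup s_{\delta'}$ is a condition.
\end{proof}

\section{Preservation under Neeman iterations}\label{sec:iteration}

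A thin set may have uncountable vertical sections. At a limit stage we must therefore keep a new monotone set away from uncountably many points above each $e_\delta$. We handle all these points at once, by covering the new set with countably many monotone sets from earlier stages. For this we use the iteration of Neeman \cite{Ne}, which was adapted to Y-proper posets in \cite{CZ}. We first review it.

Let $\theta$ be supercompact and let $F:\theta\to H(\theta)$ be a Laver function. Let $I$ be the set of $\alpha<\theta$ of uncountable cofinality with $(H(\alpha),\in,F\res\alpha)\prec(H(\theta),\in,F)$. The \emph{transitive nodes} are the sets $H(\alpha)$ for $\alpha\in I$. The \emph{small nodes} are the countable elementary submodels of $(H(\theta),\in,F)$. A \emph{side condition} is a finite set of nodes, closed under intersections, which can be listed so that each node belongs to the next.

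\begin{fact}[{\cite[Section 2]{Ne}}]\label{fact:side}
Let $s$ be a side condition and $Q\in s$. Let $t\in Q$ be a side condition with $s\cap Q\seb t$. Then the closure $u$ of $s\cup t$ under intersections is a side condition, and $u\cap Q=t$. If $Q$ is transitive, then $u=s\cup t$. If $Q$ is small, then each node of $u\setminus(s\cup t)$ has the form $N\cap W$, with $N\in s$ small and $W\in t$ transitive.
\end{fact}

The poset $\A$ is defined by recursion. Write $\A_\beta=\A\cap H(\beta)$. For $\alpha\in I$, let $\dot\Q_\alpha=F(\alpha)$ if $\A_\alpha$ forces that $F(\alpha)$ is a thin-preserving poset. Otherwise let $\dot\Q_\alpha$ name the trivial poset.

\begin{definition}
A condition in $\A$ is a pair $\tup{s,p}$ such that:
\begin{enumerate}[{\rm(1)}]
\item $s$ is a side condition, and $p$ is a function with $\dom p\seb\{\alpha\in I:H(\alpha)\in s\}$;
\item each $p(\alpha)$ is an $\A_\alpha$-name for an element of $\dot\Q_\alpha$, of rank below the next element of $I$;
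\item if $\alpha\in\dom p$ and $N\in s$ is small with $\alpha\in N$, then $\tup{s\cap H(\alpha),p\res\alpha}$ forces that $p(\alpha)$ is $(N[\dot G_\alpha],\dot\Q_\alpha)$-generic.
\end{enumerate}
We put $\tup{s',p'}\le\tup{s,p}$ if $s'\supseteq s$, $\dom p'\supseteq\dom p$, and $\tup{s'\cap H(\alpha),p'\res\alpha}$ forces $p'(\alpha)\le p(\alpha)$ for each $\alpha\in\dom p$.
\end{definition}

If $W$ is a transitive node above $H(\alpha)$, then clause (3) for $N$ is equivalent to clause (3) for $N\cap W$. The reason is that elements and subsets of $\dot\Q_\alpha$ have names in $W$.

\begin{fact}[{\cite[Section 6]{Ne}}]\label{fact:neeman}
Let $G\seb\A$ be generic.
\begin{enumerate}[{\rm(a)}]
\item Let $\chi$ be large and let $M^*\prec H(\chi)$ be countable with $F\in M^*$. Every condition in $M^*$ has an extension with the node $M^*\cap H(\theta)$, and every condition with this node is $(M^*,\A)$-generic.
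\item For $\alpha\in I$, some $\tup{s,p}\in G$ has $\alpha\in\dom p$. The filter $G_\alpha=G\cap\A_\alpha$ is generic, and the values $p(\alpha)[G_\alpha]$ generate a filter $g_\alpha$ which is $\dot\Q_\alpha[G_\alpha]$-generic over $V[G_\alpha]$.
\item In $V[G]$ we have $\theta=\omega_2$, and every subset of $\al$ lies in some $V[G_\alpha]$.
\item $V[G]$ satisfies $\TPFA$.
\end{enumerate}
\end{fact}

In \cite{Ne} all proper posets are allowed as iterands, and the conclusion in (d) is $\PFA$. The proofs of (a)--(c) use only that the iterands are proper. The proof of (d) takes an embedding $j$ with $j(F)(\theta)=\dot\Q$, and needs $\dot\Q$ to be an allowed iterand in the target model. That remains true here, since being thin-preserving is absolute to a sufficiently closed inner model.

Fix $G$. For $\gamma<\beta$ in $I\cup\{\theta\}$, let $\A_{\gamma,\beta}\in V[G_\gamma][g_\gamma]$ be the set of all $\tup{s,p}\in\A_\beta$ such that
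\[\gamma\in\dom p,\qquad\tup{s\cap H(\gamma),p\res\gamma}\in G_\gamma,\qquad p(\gamma)[G_\gamma]\in g_\gamma.\]
By Fact~\ref{fact:side}, the part of such a condition up to and including $\gamma$ can be strengthened within $G_\gamma*g_\gamma$ without changing the rest.

\begin{lemma}\label{lem:amalgam}
Let $a=\tup{s,p}$ and $b=\tup{t,q}$ belong to $\A_{\gamma,\beta}$. Suppose that $M\in s$ is small, $b\in M$, $s\cap M\seb t$, and $M\cap\dom p\seb\gamma+1$. Then $a$ and $b$ are compatible in $\A_\beta$.
\end{lemma}

\begin{proof}
Let $u$ be the closure of $s\cup t$ under intersections. Choose $\tup{s_0,p_0}\in G_\gamma$ which extends the restrictions of $a$ and $b$ and forces that some name $\dot r$ extends both $p(\gamma)$ and $q(\gamma)$.

A node $N\cap W$ of $u$ which belongs to $H(\gamma)$ equals $(N\cap H(\gamma))\cap W$, so it belongs to $s_0$. Thus $u\cap H(\gamma)\seb s_0$, and $u\cup s_0$ is a side condition. We give it the working part $p_0$ below $\gamma$ and the value $\dot r$ at $\gamma$. Clause (3) holds at $\gamma$ by the description of $u$ in Fact~\ref{fact:side}.

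Above $\gamma$ the domains of $p$ and $q$ are disjoint. If $\alpha\in\dom p$ is above $\gamma$, then $\alpha\notin M$, so no small node of $t$ contains $\alpha$. Each small node of $u$ containing $\alpha$ is thus of the form $N$ or $N\cap W$ with $N\in s$. So we can keep $p(\alpha)$.

Now let $\alpha\in\dom q$ be above $\gamma$. Let $W$ be the first transitive node of $u$ above $H(\alpha)$, or $H(\beta)$ if there is none. The nodes of $u$ between $H(\alpha)$ and $W$ form a chain $N_0\in\dots\in N_l$ of small nodes containing $\alpha$. It suffices to satisfy clause (3) for them, since $N\cap W$ is one of them whenever $N\in u$ is small and contains $\alpha$.

One of these nodes, say $N_i$, is $M\cap W$. The earlier ones belong to $u\cap M=t$, so $q(\alpha)$ is already generic for them. Also $q(\alpha)\in N_i$. By properness, $\A_\alpha$ forces that $q(\alpha)$ can be extended successively to conditions generic for $N_i[\dot G_\alpha],\dots,N_l[\dot G_\alpha]$, each but the last being chosen in the next model. Put a name for the last extension at $\alpha$. This defines a common extension of $a$ and $b$.
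\end{proof}

\begin{lemma}\label{lem:cover}
Let $\alpha<\beta$ be in $I\cup\{\theta\}$. Let $K\in V[G_\beta]$ be an increasing set whose points lie in $V[G_\alpha][g_\alpha]$. Then in $V[G_\beta]$ the set $K$ is covered by countably many increasing sets, each belonging to $V[G_\gamma][g_\gamma]$ for some $\gamma\in I\cap[\alpha,\beta)$.
\end{lemma}

\begin{proof}
Let $\dot K$ be an $\A_\beta$-name for $K$ which is forced to be increasing. Fix $\gamma\in I\cap[\alpha,\beta)$ and a finite set $t^*$ of nodes, and work in $V[G_\gamma][g_\gamma]$.

Call a rational open box $O$ \emph{large} if there is a finite set $t$ of nodes, with $t\setminus H(\gamma)=t^*$, which has the following property. For every $x\in H(\beta)^V$ there are $\tup{s,p}\in\A_{\gamma,\beta}$ and a small node $M'\in s$ such that
\[x\in M',\qquad s\cap M'=t,\qquad M'\cap\dom p\seb\gamma+1,\]
and $\tup{s,p}$ forces $\dot K\cap O\ne\emptyset$. Let $K(\gamma,t^*)$ be the set of points all of whose rational box neighborhoods are large.

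We claim that $K(\gamma,t^*)$ is increasing. Let $O'$ and $O$ be large, with witnesses $t'$ and $t$. Choose a condition $b$ for $O'$ as in the definition. Its side condition includes $t^*$. The nodes of $t\cap H(\gamma)$ occur in $G_\gamma$, so we can strengthen $b$ below $\gamma$ until its side condition includes $t$. Now choose a condition $a$ for $O$ with $x=b$. By Lemma~\ref{lem:amalgam}, some condition forces that $\dot K$ meets both $O$ and $O'$. Hence it is impossible that every point of $O$ is opposed to every point of $O'$. This proves the claim.

By Fact~\ref{fact:neeman}(a), there is a countable $M^*\prec H(\chi)$ in $V$ which contains $F,\alpha,\beta,\dot K$ and whose node occurs in $G$. Then $M^*[G]\cap V=M^*$, and $M=M^*\cap H(\beta)$ occurs in $G_\beta$. We show that the sets $K(\gamma,t^*)$ with $\gamma,t^*\in M$ cover $K$.

Let $z\in K$, and let $\dot z$ be an $\A_\alpha*\dot\Q_\alpha$-name for it. Choose $a=\tup{s,p}\in G_\beta$ which forces $\dot z\in\dot K$, with $M\in s$ and $\alpha\in\dom p$. Put
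\[\gamma=\max(M\cap\dom p),\qquad t^*=(s\cap M)\setminus H(\gamma).\]
Let $O\ni z$ be a rational open box. The statement $\dot z\in O$ is decided by $G_\gamma*g_\gamma$. So by strengthening $a$ only up to and including $\gamma$, we get $\tup{s',p'}\in\A_{\gamma,\beta}$ which forces $\dot K\cap O\ne\emptyset$.

Put $t=s'\cap M$. Then $t\in M$ and $t\setminus H(\gamma)=t^*$. The condition $\tup{s',p'}$ and the node $M$ satisfy the requirement in the definition of largeness for every $x\in M$. If that requirement failed for some $x\in H(\beta)^V$, then by elementarity it would fail for some
\[x\in M^*[G_\gamma][g_\gamma]\cap H(\beta)^V=M.\]
So $O$ is large. Therefore $z\in K(\gamma,t^*)$.
\end{proof}

\begin{theorem}\label{thm:iteration}
Let $\alpha\in I$. If $Z$ is $\bar e$-thin in $V[G_\alpha][g_\alpha]$, then $Z$ is $\bar e$-thin in $V[G]$.
\end{theorem}

\begin{proof}
We show by induction on $\beta\in I\cup\{\theta\}$ above $\alpha$ that $Z$ is $\bar e$-thin in $V[G_\beta]$. Since the iterands are thin-preserving, the induction hypothesis implies that $Z$ is $\bar e$-thin in $V[G_\gamma][g_\gamma]$ for every $\gamma\in I\cap[\alpha,\beta)$. If $K\seb Z$ is an increasing set in $V[G_\beta]$, Lemma~\ref{lem:cover} now shows that $\pi_{\bar e}(K)$ is covered by countably many nonstationary sets. Decreasing sets are handled by reflection.
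\end{proof}

\section{Consistency results}\label{sec:model}

\begin{proof}[Proof of the Main Theorem]
The poset $\A$ is proper, and its extension $V[G]$ satisfies $\TPFA$. Clauses (1) and (2) follow from Corollary~\ref{cor:one}, Proposition~\ref{prop:club} and Theorem~\ref{thm:two}.

For (3), let $A$ and $X_i$, for $i<\al$, be uncountable sets of reals in $V[G]$. Passing to subsets, we may assume that all have size $\aleph_1$. Let $\bar x^i$ enumerate $X_i$. By Fact~\ref{fact:neeman}(c), the set $A$ and the sequence $\tup{\bar x^i:i<\al}$ belong to $V[G_\alpha]$ for all large enough $\alpha\in I$.

The $\sigma$-closed collapse of the continuum to $\aleph_1$ is thin-preserving. Since $F$ is a Laver function, this collapse is the iterand at unboundedly many $\alpha$. For a large enough such $\alpha$, apply Lemma~\ref{lem:CH} in $V[G_\alpha][g_\alpha]$, where CH holds, to obtain $\bar y$. By Theorem~\ref{thm:iteration}, both conclusions of that lemma remain true in $V[G]$. Lemma~\ref{lem:noembed} now gives (3).

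Applying (3) to the single set $A$ shows that $A$ is not minimal. Finally, every uncountable set of reals contains a copy of a member of any given basis for the uncountable linear orders. By (3), more than $\aleph_1$ members are needed for this, and $2^{\aleph_1}=\aleph_2$.
\end{proof}

\section{Final remarks and open questions}

In our model any two uncountable sets of reals have a common lower bound under embeddability, by $\OGA$. Their order types therefore form a downward directed set of coinitiality $\aleph_2$. Under $\PFA$ this set has a least element.

Our model has no $2$-entangled linear order, and the proof of Theorem~\ref{thm:two} depends on $\OGA$ to make the c.c.c.\ posets harmless. So the following problem is not settled here.

\begin{problem}
Is a two-element basis for the Aronszajn lines consistent with the existence of an entangled set of reals?
\end{problem}

Thinness is tied to the nonstationary ideal on $\al$, and our methods give no information about the basis problem at the next cardinal.

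\begin{problem}
Is it consistent that the linear orders of cardinality $\aleph_2$ have a finite basis?
\end{problem}

\end{document}
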